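\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\act}{act}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sHom}{\mathcal{H}om}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
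\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmpl}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dependence of $\PP$-twists on the $\PP^n$-structure]
{On the dependence of $\PP$-twists on the $\PP^n$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anno and Logvinenko showed that the $\PP$-twist of a $\PP^n$-functor $F$
is independent of the Postnikov system used to construct it. We ask
whether it depends on anything other than $F$. For $n\le 2$ it does not,
and for every $n\ge3$ it can. For smooth varieties its $n$-th power
depends only on $F$, and this exponent is optimal for odd $n$. For
connected smooth varieties the twist itself depends only on $F$ if the
target has larger dimension than the source, or if both are projective
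and $F$ is split.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\PP^n$-structure} on a functor $F\colon\cA\to\cB$ with left and
right adjoints $L$ and $R$ is a filtration of the monad $RF$ with factors
$\id,H,\dots,H^n$, where $H$ is an autoequivalence of $\cA$. It is subject
to conditions which we recall in \S\ref{sec-pn}. The model is the algebra
$\Ext^*(E,E)\simeq H^*(\PP^n)$ of a $\PP^n$-object of Huybrechts and
Thomas \cite{HT}. Split structures were introduced by Addington \cite{Add}
and Cautis \cite{Cau}, and general ones by Anno and Logvinenko
\cite{AL17,AL19}. A $\PP^n$-structure determines a complex
\begin{equation}\label{eqn-complex}
FHR\xrightarrow{\psi}FR\xrightarrow{\tr}\id_\cB ,
\end{equation}
whose convolution is an autoequivalence $P$ of $\cB$, the
\emph{$\PP$-twist}.

Two choices enter the construction of $P$. One is the Postnikov system on
\eqref{eqn-complex}, and the main theorem of \cite{AL17} is that this
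choice does not matter. The other is the $\PP^n$-structure, on which both
the first term and the first map of \eqref{eqn-complex} depend. One
functor can carry many structures. For instance, the direct image along a
cyclic cover has one for each generator of the Galois group \cite{AL19}.
For $n=1$ this choice does not matter either, since $P$ is the square of
the spherical twist $T=\Cone(\tr)$ \cite{Add,AL19}. For a $\PP^n$-object
the structure is unique up to scalars. We know of no earlier general
result for $n\ge2$.

In this paper we extend the uniqueness theorem of \cite{AL17} to the second
choice. We first find the exact range of $n$ in which it extends without
any hypothesis.

\begin{theorem*}[see Theorem \ref{thm-p2} and Example \ref{ex-disconnected}]
Let $F$ be a functor between enhanced triangulated categories. If
$n\le2$, all $\PP^n$-structures on $F$ have isomorphic twists. For every
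$n\ge3$ there is a functor between the derived categories of smooth
complex projective curves, with disconnected target, which has two split
$\PP^n$-structures with non-isomorphic twists.
\end{theorem*}

For larger $n$, uniqueness holds for a power of the twist.

\begin{theorem*}[see Theorem \ref{thm-powers} and Example \ref{ex-disconnected}]
Let $P$ and $P'$ be the twists of two $\PP^n$-structures on $F$, with
autoequivalences $H$ and $H'$. Then $P^n\oplus Y\simeq P'^n\oplus Y$ for
some functor $Y$. For smooth varieties, and for smooth and proper
DG-categories,
\[
P^n\simeq P'^n,
\]
and $P\simeq P'$ if and only if $FH\simeq FH'$. The exponent $n$ cannot
be lowered for odd $n$, and cannot be lowered below $n/2$ for even $n$.
\end{theorem*}

For two split structures on a functor between smooth projective varieties
with connected source, we show that the optimal exponent is exactly
$n/\gcd(n,2)$. In the situations which usually arise in geometry no power
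is needed.

\begin{theorem*}[see Corollary \ref{cor-dimension} and Theorem \ref{thm-split}]
Let $Z$ and $X$ be connected smooth varieties and let
$F\colon D(Z)\to D(X)$ be a Fourier--Mukai functor. Suppose that either
\begin{enumerate}
\item $\dim Z<\dim X$, or
\item $Z$ and $X$ are projective and $F$ admits a split structure.
\end{enumerate}
Then all $\PP^n$-structures on $F$, split or not and for all $n$, have
isomorphic twists. In case (1) there is exactly one isomorphism between
any two of these twists which commutes with the natural maps from $T$.
\end{theorem*}

Case (1) includes the Hilbert scheme functors of \cite{Add} and the family
$\PP$-twists of \cite{AL19}. In case (2) we show by examples that one
cannot drop the connectedness of $X$, the projectivity, or the existence of
a split structure. The last of these examples is in positive
characteristic, and we give a variant over $\mathbb{C}$ with a
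noncommutative source.

Two questions remain open. We do not know whether the twist depends only
on $F$ when $Z$ and $X$ are connected smooth \emph{complex} projective
varieties, $\dim Z\geq\dim X$, $n\ge3$, and $F$ has no split structure.
For even $n\ge4$ and non-split structures, we do not know whether the
optimal exponent is $n$ or $n/2$.

Our formula for the $\PP^2$-twist has the shape of the fourth continuant
of Dyckerhoff, Kapranov and Schechtman \cite{DKS}. The results for general
$n$ come from reading \eqref{eqn-complex} as the start of a relative
projective resolution and applying the classical argument of Schanuel. The
splitting of $FRF$, used throughout, is taken from \cite{Add}. The idea of
comparing dimensions by means of ghost maps is Olander's
\cite{Ola1,Ola2}. The commutative covers in our examples are twisted
monogenic in the sense of \cite{ABHS}.

The paper is arranged as follows. In \S\ref{sec-prelim} we fix the setting
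and draw some consequences from the definition of a $\PP^n$-structure. The
uniqueness theorems are proved in \S\ref{sec-unique}, and the
counterexamples are constructed in \S\ref{sec-examples}. The latter section
depends only on \S\ref{sec-prelim}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Enhanced functors}

As in \cite[\S3]{AL17}, a \emph{functor} is a DG-bimodule or a
Fourier--Mukai kernel, and a natural transformation is a morphism in the
corresponding derived category. Adjunctions and isomorphisms are understood
in this sense. The functors between two given categories form a
triangulated category, composition is exact in each variable, and a functor
which vanishes on all objects is zero. The ring
$HH^0(\cB)=\End(\id_\cB)$ is commutative. Juxtaposition denotes horizontal
composition and $\circ$ vertical composition.

Some statements need one of two more special settings.
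\begin{itemize}
\item The \emph{Krull--Schmidt setting}: the categories of functors are
Karoubi-complete and have finite-dimensional $\Hom$-spaces, so the
Krull--Schmidt theorem holds in them. Smooth and proper DG-categories are
an example.
\item The \emph{geometric setting}: $\cA=D(Z)$ and $\cB=D(X)$ are the
bounded coherent derived categories of smooth quasi-projective varieties
over an algebraically closed field. Kernels are bounded coherent complexes
whose support is proper over both factors.
\end{itemize}
Varieties need not be connected unless we say so. Smooth projective
varieties belong to both settings.

Functors $G$ and $G'$ are \emph{stably isomorphic} if
$G\oplus Y\simeq G'\oplus Y$ for some $Y$. Equivalently, $[G]=[G']$ in the
split Grothendieck group, whose relations are
$[Y\oplus Y']=[Y]+[Y']$.

\begin{lemma}\label{lem-cancel}
In either special setting, stably isomorphic autoequivalences of $\cB$ are
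isomorphic.
\end{lemma}
\begin{proof}
In the Krull--Schmidt setting this is clear. In the geometric setting we
may assume that $\Phi\oplus Y\simeq\id\oplus Y$, and must show that
$\Phi\simeq\id$. Objects of $D(X)$ with proper support satisfy the
Krull--Schmidt theorem, so $\Phi\cO_x\simeq\cO_x$ for every closed point
$x$. The kernel of $\Phi$ is therefore a sheaf flat over $X$
\cite[Lemma 3.31]{Huy} with fibres $\cO_x$, that is, a line bundle $\cL$
on the diagonal. Taking determinants in
$\cL\oplus Y\cO_X\simeq\cO_X\oplus Y\cO_X$ gives $\cL\simeq\cO_X$.
\end{proof}

\begin{lemma}\label{lem-cross}
Let $A_i\xrightarrow{a_i}B\xrightarrow{b_i}C_i$, for $i=1,2$, be exact
triangles. Then $\Cone(b_2\circ a_1)\simeq\Cone(b_1\circ a_2)$.
\end{lemma}
\begin{proof}
The octahedral axiom for
$A_2\to A_1\oplus A_2\xrightarrow{(a_1,a_2)}B$ identifies the cone of
$b_2\circ a_1$ with the cone of $(a_1,a_2)$. The latter is symmetric in
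the two triangles.
\end{proof}

\subsection{$\PP^n$-structures}\label{sec-pn}

Let $F\colon\cA\to\cB$ have left and right adjoints $L$ and $R$. Complete
the counit and the unit of $F\dashv R$ to exact triangles
\[
K\xrightarrow{\lambda}FR\xrightarrow{\tr}\id_\cB,
\qquad
\id_\cA\xrightarrow{\act}RF\xrightarrow{\pi}J .
\]
Thus $T=K[1]$. Since $\tr F\circ F\act=\id$, the maps $F\act$ and
$\lambda F$ give a decomposition $FRF=F\oplus KF$, and
$F\pi\circ\lambda F$ is an isomorphism.

Let $n\ge1$ and let $H$ be an autoequivalence of $\cA$ with
$H(\Ker F)=\Ker F$. Suppose given exact triangles
\[
Q_{i-1}\to Q_i\xrightarrow{\mu_i}H^i,\qquad 1\le i\le n,
\]
with $Q_0=\id$, and an identification $Q_n=RF$ under which $Q_0\to Q_n$
is $\act$. Write $\iota$ for any of the maps $Q_i\to RF$, and put
$\mu=\mu_n$. The map $F\to FQ_1$ has the retraction $\tr F\circ F\iota$.
This gives a decomposition $FQ_1=F\oplus FH$ in which
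\begin{equation}\label{eqn-s}
F\iota=\id\oplus s\colon F\oplus FH\to F\oplus KF
\end{equation}
for some $s\colon FH\to KF$. Let $\psi$ be the restriction of
$(FR\tr-\tr FR)\circ F\iota R$ to $FHR$. Then
\begin{equation}\label{eqn-j}
\psi=\lambda\circ j,\qquad\text{where}\quad
j=K\tr\circ\, sR\colon FHR\to K .
\end{equation}

\begin{defn}[{\cite[\S2.3]{AL17}}]\label{defn-pn}
These data are a \emph{$\PP^n$-structure} on $F$ if the following hold.
\begin{enumerate}
\item (Monad condition.) The map
$F\pi\circ\psi F\circ FH\iota\colon FHQ_{n-1}\to FJ$ is an isomorphism.
\item (Adjoints condition.) The map $F\alpha$ is an isomorphism, where
$\alpha$ is the composition $R\to RFL\xrightarrow{\mu L}H^nL$.
\item (Highest degree term condition.) The two maps
\[
F\mu L\circ\psi FL\circ FH\iota L
\quad\text{and}\quad
FH\mu H^{-1}L\circ FHR\psi^L\circ FH\iota L
\]
out of $FHQ_{n-1}L$ differ by an isomorphism of their targets. Here
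$\psi^L\colon FL\to FH^{-1}L$ is the left dual of $\psi$.
\end{enumerate}
The structure is \emph{split} if $Q_i=\id\oplus H\oplus\dots\oplus H^i$
with the evident maps, and Addington's monad condition holds: left
multiplication by $H$ in $RF$ induces a map
$H(\id\oplus\dots\oplus H^{n-1})\to H\oplus\dots\oplus H^n$ which is upper
triangular with identities on the diagonal.
\end{defn}

We use two results of Anno and Logvinenko. First, all convolutions of
\eqref{eqn-complex} are isomorphic, and $j$ is the only lift of $\psi$ to
$K$ \cite[\S3]{AL17}. Hence the twist is $P=U[2]$, where $U$ is defined by
the exact triangle
\begin{equation}\label{eqn-U}
K[-1]\xrightarrow{d}U\to FHR\xrightarrow{j}K .
\end{equation}
The natural map $T\to P$ is $d[2]$. Second, $P$ is an autoequivalence
\cite{AL19}. The highest degree term condition enters
\S\ref{sec-unique} only through this fact.

\begin{lemma}\label{lem-basic}
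For any $\PP^n$-structure:
\begin{enumerate}
\item $jF$ is a split epimorphism, and $UF\simeq FH^{n+1}$;
\item $\alpha\colon R\to H^nL$ is an isomorphism;
\item $FH^{-n}$ is right adjoint to $R$, with counit $\mu H^{-n}$;
\item for $i\ge0$, the functor $FH^{in}$ is the $2i$-th iterated left
adjoint of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $F\pi\circ\lambda F$ is invertible, the monad condition says that
$jF\circ FH\iota$ is invertible. This gives the first claim. The second
follows from Lemma \ref{lem-cross} for the triangles
$FHQ_{n-1}\to FHRF\to FH^{n+1}$ and $UF\to FHRF\to KF$.

(2) Let $C=\Cone(\alpha)$ and $b\in\cB$. We have $Cb\in\Ker F$, and so
$H^{-n}Cb\in\Ker F$. By adjunction both $\Hom(Cb,Rb[1])$ and
$\Hom(H^nLb,Cb)$ vanish. Thus both maps adjacent to $Cb$ in its defining
triangle are zero, and $Cb=0$. Hence $C=0$.

(3) Transport the adjunction $H^nL\dashv FH^{-n}$ along $\alpha$. The
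counit becomes $\mu H^{-n}$ because $\alpha$ is the mate of $\mu$.

(4) The left adjoint of $FH^l$ is $H^{-l}L\simeq H^{-l-n}R$, whose left
adjoint is $FH^{l+n}$.
\end{proof}

When we compare two structures on $F$, we mark the data of the second with
primes. We do not assume $n=n'$ unless we say so.

\section{Uniqueness of $\PP$-twists}\label{sec-unique}

\subsection{An approach via iterated adjoints}

Suppose that $R$ has a right adjoint $F_2$, with counit
$\varepsilon\colon RF_2\to\id$, and that $F_2$ has a right adjoint $R_2$.
Let $\lambda_2\colon K_2\to F_2R_2$ be the fibre of the counit
$F_2R_2\to\id$. Define
\[
\Xi_F=\Cone\bigl(KK_2\xrightarrow{\lambda\lambda_2}FRF_2R_2
\xrightarrow{F\varepsilon R_2}FR_2\bigr)[1].
\]
Adjoints are unique up to isomorphisms which respect the counits, so the
isomorphism class of $\Xi_F$ depends only on $F$.

\begin{theorem}\label{thm-p2}
The twist of any $\PP^1$-structure on $F$ is isomorphic to $T^2$. The twist
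of any $\PP^2$-structure on $F$ is isomorphic to $\Xi_F$.
\end{theorem}
\begin{proof}
The first statement is known \cite{Add,AL19}. It follows from
\eqref{eqn-j}: for $n=1$ the map $s$ is invertible, so $U$ is the fibre
$KK$ of $K\tr$.

Let $n=2$. By Lemma \ref{lem-basic}(3) we may compute $\Xi_F$ with
$F_2=FH^{-2}$, $\varepsilon=\mu H^{-2}$ and $R_2=H^2R$. Then $F_2R_2=FR$
with counit $\tr$, so $K_2=K$ and
\[
\Xi_F\simeq\Cone\bigl(F\mu R\circ\lambda\lambda\colon KK\to FH^2R\bigr)[1].
\]
By \eqref{eqn-s}, the exact triangle $FQ_1\to FRF\to FH^2$ is the direct
sum of $F\to F\to0$ and a triangle
$FH\xrightarrow{s}KF\xrightarrow{p}FH^2$ with $p=F\mu\circ\lambda F$. The
latter is therefore exact. Apply Lemma \ref{lem-cross} to
\[
FHR\xrightarrow{sR}KFR\xrightarrow{pR}FH^2R,
\qquad
KK\xrightarrow{K\lambda}KFR\xrightarrow{K\tr}K .
\]
We have $K\tr\circ\, sR=j$ and
$pR\circ K\lambda=F\mu R\circ\lambda\lambda$. Hence
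$P=\Cone(j)[1]\simeq\Xi_F$.
\end{proof}

\subsection{An approach via Schanuel's lemma}

\begin{prps}\label{prps-schanuel}
For any two structures on $F$, each of $j$ and $j'$ factors through the
other, and
\begin{equation}\label{eqn-schanuel}
U\oplus FH'R\simeq U'\oplus FHR .
\end{equation}
\end{prps}
\begin{proof}
For $G\colon\cA\to\cB$ and $Y\colon\cB\to\cB$, the unit and the counit give
an isomorphism $\Hom(GR,Y)\simeq\Hom(G,YF)$, natural in $Y$. Since $jF$ is
a split epimorphism, every map $GR\to K$ factors through $j$. Taking
$G=FH'$ we get $j'=j\circ b$ for some $b$. Symmetrically, $j=j'\circ a$
for some $a$.

The map $(j,j')\colon FHR\oplus FH'R\to K$ is the composition of $(j,0)$
with the automorphism
$\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Its fibre is
therefore $U\oplus FH'R$. By symmetry the fibre is also $U'\oplus FHR$.
\end{proof}

\begin{theorem}\label{thm-powers}
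Let $P$ and $P'$ be the twists of two structures on $F$.
\begin{enumerate}
\item If $P^NF\simeq P'^NF$ for some $N\ge1$, then $P^N$ and $P'^N$ are
stably isomorphic.
\item If $n=n'$, then $P^n$ and $P'^n$ are stably isomorphic.
\item In the Krull--Schmidt and geometric settings, the functors in (1)
and (2) are isomorphic, and $P\simeq P'$ if and only if $FH\simeq FH'$.
\item In the Krull--Schmidt setting, suppose that $HH^0(\cA)$ is local,
that both structures are split, and that $n=n'$ is even. Then
$P^{n/2}\simeq P'^{n/2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{lem-basic},
$FHR\simeq FH^{n+1}L\simeq UFL$. Taking left adjoints in
$U^{-1}F\simeq FH^{-n-1}$ gives $LU\simeq H^{n+1}L$, so also
$FLU\simeq UFL$. The same holds for the second structure. Put
$\beta=1-[FL]$ in the split Grothendieck ring of endofunctors of $\cB$.
Then $\beta$ commutes with $[U]$ and $[U']$, and \eqref{eqn-schanuel}
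becomes
\begin{equation}\label{eqn-beta}
[U]\beta=[U']\beta .
\end{equation}
If $[U]^N\beta=[U']^N\beta$, then
\[
[U]^{N+1}\beta=[U]^N[U']\beta=[U]^N\beta[U']=[U']^N\beta[U']
=[U']^{N+1}\beta .
\]
By induction, for all $N\ge1$,
\[
[U^N]-[U'^N]=[U^NFL]-[U'^NFL].
\]
The right hand side vanishes if $U^NF\simeq U'^NF$.

(2) By Lemma \ref{lem-basic}, $U^nF\simeq FH^{n(n+1)}$ is the $2(n+1)$-th
left adjoint of $F$. So is $U'^nF$, and (1) applies.

(3) The first claim is Lemma \ref{lem-cancel}. If $FH\simeq FH'$, then
$U\simeq U'$ by \eqref{eqn-schanuel} and the same lemma. Conversely,
$FH\simeq UFH^{-n}$, and $FH^{-n}$ is the right adjoint of $R$. Thus $FH$
is determined by $U$ and $F$.

(4) We have $\bigoplus_{i=0}^nH^i\simeq RF\simeq\bigoplus_{i=0}^nH'^i$, and
all the summands have local endomorphism rings. So the two lists of
summands agree up to order. Composing all the members of each list gives
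$H^{n(n+1)/2}\simeq H'^{n(n+1)/2}$. Hence $U^{n/2}F\simeq U'^{n/2}F$, and
(1) and (3) apply.
\end{proof}

\subsection{Functors whose counit does not split}

Consider the ideal
\[
I=\{\tr\circ\, e\mid e\in\Hom(\id_\cB,FR)\}\subseteq HH^0(\cB).
\]
It is the whole ring exactly when $\tr$ has a section. By adjunction every
map $FG\to\id_\cB$ factors through $\tr$. So $I$ contains every
endomorphism of $\id_\cB$ which factors through a functor of the form $FG$.
The next theorem needs no finiteness assumption.

\begin{theorem}\label{thm-radical}
If $I$ lies in the Jacobson radical of $HH^0(\cB)$, then any two
structures on $F$ have isomorphic twists. If $I=0$, there is exactly one
map $P\to P'$ which commutes with the natural maps from $T$, and it is an
isomorphism.
\end{theorem}
\begin{proof}
By Proposition \ref{prps-schanuel} there are morphisms in both directions
between the triangles \eqref{eqn-U} of the two structures which are the
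identity on $K$. So there are $u\colon U\to U'$ and $u'\colon U'\to U$ with
$u\circ d=d'$ and $u'\circ d'=d$.

For any such pair, $(1-u'\circ u)\circ d=0$, so $1-u'\circ u$ factors
through $FHR$. Apply $U^{-1}$ to it. The resulting endomorphism of
$\id_\cB$ factors through $U^{-1}FHR\simeq FH^{-n}R$, and thus lies in
$I$. If $I$ is in the radical, it follows that $u'\circ u$ is invertible.
By symmetry so is $u\circ u'$, and $u$ is an isomorphism. If $I=0$, then
$u'\circ u=1$ and $u\circ u'=1$ for every such pair, so $u$ is unique.
\end{proof}

\begin{cor}\label{cor-dimension}
In the geometric setting, let $X$ be connected and $\dim Z<\dim X$. Then
$I=0$. Hence the twists of any two structures on $F$ are isomorphic, by a
unique isomorphism which commutes with the maps from $T$.
\end{cor}
\begin{proof}
Let $z=\tr\circ\, e\in I\subseteq\Gamma(X,\cO_X)$. If $\xi$ is a morphism
in $D(X)$ with $R\xi=0$, then
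$z\circ\xi=\tr\circ FR\xi\circ e=0$ by the naturality of $e$.

Let $\mathcal{R}$ be the kernel of $R$. Choose a dense open subset of $X$
over which all the cohomology sheaves $\cH^i(\mathcal{R})$ are flat, and a
closed point $x$ in it. For a coherent sheaf $N$ supported at $x$,
\[
\cH^i(RN)=\pi_{Z*}\bigl(\cH^i(\mathcal{R})\otimes\pi_X^*N\bigr),
\]
and this is exact in $N$. So $R$ takes every class in
$\Ext^1(\cO_x,\cO_x)$ to a map which vanishes on cohomology sheaves. On a
regular Noetherian scheme of dimension $r$, any composition of $r+1$ such
maps between bounded coherent complexes is zero \cite[Theorem 1]{Ola1}.
Since $\Ext^*(\cO_x,\cO_x)$ is the exterior algebra on $T_xX$, there is a
non-zero product $\xi$ of $\dim X>\dim Z$ classes of degree one. We get
$R\xi=0$, hence $z(x)\xi=0$, hence $z(x)=0$. Thus $z$ vanishes on a dense
set, and $z=0$.
\end{proof}

\begin{remark}
Relation \eqref{eqn-beta} can also be used when $\tr$ splits. Let $F=f_*$
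for a cyclic cover $f$ of connected smooth complex projective varieties
with non-empty branch divisor. Then $FL$ is the tensor product with
$\bigoplus_{i=0}^n\cM^{-i}$ for a line bundle $\cM$ of infinite order. By
\eqref{eqn-beta}, $U^{-1}U'$ permutes $\cM^{-1},\dots,\cM^{-n}$. It is
therefore a power of $\cM$, and this power must be trivial. So the twists
of the cyclic covers of \cite{AL19} also depend only on $F$ in this case.
\end{remark}

\subsection{Split functors}

It remains to treat split structures for which $\tr$ has a section. The
proof below adapts the usual averaging argument for separable algebras.

\begin{prps}\label{prps-separable}
Let $HH^0(\cA)$ and $HH^0(\cB)$ be local, and let $\tr$ have a section.
Then $FH\simeq F$ for every split structure on $F$.
\end{prps}
\begin{proof}
Write $A=RF$, with multiplication $m=R\tr F$. Let $h\colon H\to A$ be the
inclusion and let $h_r\colon H^r\to A$ be its $r$-th power with respect to
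$m$, where $h_0=\act$. By Addington's monad condition,
$(h_0,\dots,h_n)\colon\bigoplus_{i=0}^nH^i\to A$ is an isomorphism. Write
\[
h_{n+1}=\sum_{i=0}^nh_i\circ a_i,\qquad a_i\colon H^{n+1}\to H^i .
\]
Let $e$ be a section of $\tr$.

Suppose first that $a_0$ is invertible, and put
$v=R\tr\circ\, hR\colon HR\to R$. The map $vF\colon HA\to A$ is left
multiplication by $h$. In the bases given by the $h_i$ it is a companion
matrix with corner entry $a_0$, so it is invertible. Using $e$ and $\tr$ we
see that $v$ is a retract of $vFR$, so $v$ is invertible too. Taking left
adjoints gives $FH^{-1}\simeq F$, as required.

Suppose now that $a_0$ is not invertible. We derive a contradiction. For a
map $f$ between finite direct sums of powers of $H$, write $f\equiv0$ if
none of its matrix entries is invertible. Each power of $H$ has a local
endomorphism ring. Hence such maps form an ideal, which is also closed under
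horizontal composition with arbitrary maps between these direct sums.

Let $\epsilon\colon A\to\id$ be the projection with $\epsilon\circ h_0=1$
and $\epsilon\circ h_i=0$ for $1\le i\le n$. For $l\ge0$ we have
$h_{n+1+l}=\sum_ih_{i+l}\circ a_iH^l$, and $a_0\equiv0$. By induction
$\epsilon\circ h_r\equiv0$ for all $r\ge1$. It follows that
\begin{equation}\label{eqn-character}
\epsilon\circ m\equiv\epsilon\epsilon\colon AA\to\id .
\end{equation}

Put $\Delta=ReF\colon A\to AA$ and $\Delta_1=\Delta\circ\act$. Then
$m\circ\Delta=1$. The interchange law gives
$\Delta\circ m=mA\circ A\Delta=Am\circ\Delta A$, and therefore
\[
\Delta=mA\circ A\Delta_1=Am\circ\Delta_1A .
\]
Define $z,z'\colon\id\to A$ by $z=A\epsilon\circ\Delta_1$ and
$z'=\epsilon A\circ\Delta_1$. The two expressions for $\Delta$, together
with \eqref{eqn-character}, give
\begin{equation}\label{eqn-integrals}
m\circ Az=A\epsilon\circ\Delta\equiv z\circ\epsilon,
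\qquad
\epsilon A\circ\Delta\equiv z'\circ\epsilon .
\end{equation}
Moreover,
$\epsilon\circ z=\epsilon\circ z'=\epsilon\epsilon\circ\Delta_1
\equiv\epsilon\circ m\circ\Delta_1=1$.

Now consider
\[
\zeta=\tr\circ FR\tr\circ FzR\circ e\in HH^0(\cB).
\]
By the associativity of $m$ and \eqref{eqn-integrals},
\[
R\zeta F=m\circ(m\circ Az)A\circ\Delta
\equiv m\circ zA\circ\epsilon A\circ\Delta
\equiv m\circ zz'\circ\epsilon .
\]
Consequently $R\zeta F\circ h\equiv0$ and, by \eqref{eqn-character},
$\epsilon\circ R(1-\zeta)F\equiv0$. But $h\not\equiv0$ and
$\epsilon\not\equiv0$. So neither $\zeta$ nor $1-\zeta$ is invertible,
which is impossible in the local ring $HH^0(\cB)$.
\end{proof}

\begin{theorem}\label{thm-split}
In the Krull--Schmidt setting, let $HH^0(\cA)$ and $HH^0(\cB)$ be local.
If $F$ admits a split structure, then all structures on $F$ have
isomorphic twists. In particular, this holds for functors between
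connected smooth projective varieties.
\end{theorem}
\begin{proof}
If $\tr$ has no section, then $I$ is a proper ideal of a local ring, and
Theorem \ref{thm-radical} applies.

Otherwise, let the unprimed structure be split and the primed one
arbitrary. By Proposition \ref{prps-separable} we have $FH\simeq F$, so
\[
FLF\simeq FH^{-n}RF\simeq FRF\simeq F^{\oplus(n+1)} .
\]
Thus $\beta[F]=-n[F]$. Composing \eqref{eqn-beta} with $F$ gives
$n[UF]=n[U'F]$. By the Krull--Schmidt theorem $UF\simeq U'F$, and then
$P\simeq P'$ by Theorem \ref{thm-powers}(1) and (3).
\end{proof}

\section{Counterexamples}\label{sec-examples}

\subsection{Structures defined by a generator}

Let $Z$ be a smooth variety and let $\cD\subset\cE$ be sheaves of
$\cO_Z$-algebras, locally free of finite rank. All tensor products in this
subsection are over $\cD$. Call a $\cD$-subbimodule
$\cD\subset\cQ_1\subset\cE$ a \emph{generator of degree $n$} if:
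\begin{itemize}
\item $\cH=\cQ_1/\cD$ is an invertible bimodule;
\item the powers $\cQ_i=\cQ_1^{\,i}$ of $\cQ_1$ in $\cE$ satisfy
$\cQ_n=\cE$;
\item multiplication induces isomorphisms
$\cH^i=\cH^{\otimes i}\to\cQ_i/\cQ_{i-1}$ for $i\le n$.
\end{itemize}
Let $F=\cE\otimes(-)$ be the induction functor from perfect complexes of
left $\cD$-modules to those of left $\cE$-modules. If $\cD=\cO_Z$ and
$\cE=f_*\cO_X$ for a finite flat map $f$, then $F=f^*$.

\begin{lemma}\label{lem-generator}
A generator of degree $n$ defines a $\PP^n$-structure on $F$ with
$H=\cH\otimes(-)$. Its twist satisfies
\begin{equation}\label{eqn-twist-on-E}
P^N(\cE)\simeq\cE\otimes\cH^{N(n+1)}[2N]\qquad(N\ge1).
\end{equation}
If $\cQ_1=\cD\oplus\cH$ as a bimodule, the structure is split.
\end{lemma}
\begin{proof}
Locally $\cE$ is projective over $\cD$ on each side and contains $\cD$ as a
direct summand. So $\Ker F=0$, and nothing below needs to be derived. Write
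$\sHom$ for maps of right $\cD$-modules. The functor $R$ is restriction,
$L$ is given by the bimodule $\sHom(\cE,\cD)$, and $RF=\cE$ is filtered by
the $\cQ_i$. For a local section $h$ of $\cQ_1$ with image $\bar h$ in
$\cH$,
\[
\psi(a\otimes\bar h\otimes b)=a\otimes hb-ah\otimes b .
\]

The map in the monad condition takes $\cE\otimes\cH\otimes\cQ_i$ into
$\cE\otimes(\cQ_{i+1}/\cD)$. It induces the identity on each graded piece
$\cE\otimes\cH^{i+1}$, so it is an isomorphism.

The map $\alpha\colon\cE\to\sHom(\cE,\cH^n)$ sends $g$ to
$b\mapsto\mu(gb)$. It takes $\cQ_i$ into the annihilator of $\cQ_{n-i-1}$.
On graded pieces it induces the isomorphisms
$\cH^i\to\sHom(\cH^{n-i},\cH^n)$, so it is an isomorphism.

For the highest degree term condition, note that $\mu$ vanishes on
$\cQ_{n-1}$, and that for $g\in\cQ_{n-1}$
\[
\mu(hg)=\bar h\otimes\mu_{n-1}(g),\qquad
\mu(gh)=\mu_{n-1}(g)\otimes\bar h .
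\]
By the first formula, the first map in Definition \ref{defn-pn}(3) is
$FH\mu_{n-1}L$. Next, $FL=\sHom(\cE,\cE)$ and
$FH^{-1}L=\sHom(\cE\otimes\cH,\cE)$, and in these terms
\[
\psi^L(\theta)(a\otimes\bar h)=\theta(a)h-\theta(ah).
\]
If $\theta$ takes values in $\cQ_{n-1}$, then $\mu$ sends this element to
$\mu_{n-1}(\theta(a))\otimes\bar h$. So the second map is $FH\mu_{n-1}L$
followed by the isomorphism induced by $H^{n-1}\simeq H^nH^{-1}$. This
proves the condition.

Formula \eqref{eqn-twist-on-E} follows from Lemma \ref{lem-basic}(1). If
$\cQ_1=\cD\oplus\cH$, then $\cE$ is the direct sum of the powers of $\cH$,
and the matrix in Addington's condition is the identity.
\end{proof}

\subsection{Functors with two different twists}

Let $B=\bigoplus B_i$ be a $\mathbb{Z}/l$-graded algebra, and let $\cM$ be
a line bundle with a trivialisation of $\cM^l$. We write $B(\cM)$ for the
sheaf of algebras $\bigoplus B_i\otimes\cM^i$.

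\begin{exmpl}[Split structures, disconnected target]\label{ex-disconnected}
Let $n\ge3$, let $Z$ be a complex elliptic curve, and let $\cM$ be a line
bundle of order $n$ on it. Give $B=\mathbb{C}[h]/(h^{n+1}-h)$ the
$\mathbb{Z}/n$-grading with $\deg h=1$. Put $\cE=B(\cM)$ and
$X=\Spec_Z\cE$. The map $f\colon X\to Z$ is \'etale, and $h=0$ cuts out a
component of $X$ which is a copy of $Z$.

The powers $1,h',\dots,h'^n$ of $h'=h^{n-1}$ are a permutation of
$1,h,\dots,h^n$. So the spans of $1,h$ and of $1,h'$ both define generators
of degree $n$. They give two split $\PP^n$-structures on $f^*$, with
$\cH=\cM$ and $\cH'=\cM^{-1}$. By \eqref{eqn-twist-on-E}, the objects
$P^N\cO_X$ and $P'^N\cO_X$ restrict on the component $h=0$ to $\cM^N[2N]$
and $\cM^{-N}[2N]$. Therefore
\[
P^N\simeq P'^N\quad\Longrightarrow\quad n\mid 2N .
\]
In particular $P\not\simeq P'$. This also shows that the exponent in
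Theorem \ref{thm-powers}(2) is optimal for odd $n$, and that the exponent
in Theorem \ref{thm-powers}(4) is optimal.
\end{exmpl}

\begin{exmpl}[Split structures, connected quasi-projective varieties]
Keep the notation of Example \ref{ex-disconnected}. Let $Z_1$ be the total
space of $\bigoplus_{i=1}^{n+1}\cM^{-i}$, with tautological sections $c_i$.
Let $X_1\to Z_1$ be the cover
\[
h^{n+1}+c_1h^n+\dots+c_{n+1}=0,
\]
where $h$ is the fibre coordinate on $\cM^{-1}$. Solving for $c_{n+1}$
shows that $X_1$ is a vector bundle over $Z$, so it is smooth and
connected. The polynomial $h^{n+1}-h$ defines a section $Z\to Z_1$, over
which $X_1$ restricts to $X$.

The span of $1,h^{n-1}$ is a generator over an open neighbourhood $Z_2$ of
this section. Let $X_2$ be the preimage of $Z_2$. The pullback
$D(Z_2)\to D(X_2)$ has two split $\PP^n$-structures. Restricting the line
bundles in \eqref{eqn-twist-on-E} to $X$ shows again that $P^N\simeq P'^N$
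only if $n\mid2N$.
\end{exmpl}

\begin{exmpl}[Connected projective curves in characteristic $p$]
Work over $k=\overline{\mathbb{F}}_p$. Let $q=p^r$ with $r\ge2$, put
$n=q-1$, and let $G$ be the group of affine transformations of
$\mathbb{F}_q$. Every finite group acts freely on some connected smooth
projective curve \cite[Prop.~15]{Ser}. Let $Y$ be such a curve for $G$, and
consider
\[
f\colon X=Y/\mathbb{F}_q^\times\longrightarrow Z=Y/G .
\]
Then $f_*\cO_X$ is the sheaf of algebras associated with the $G$-algebra
$k[h]/(h^q-h)$ of functions on $\mathbb{F}_q$.

The spans of $1,h$ and of $1,h^p$ are $G$-stable, and each of $h$ and $h^p$
separates the points of $\mathbb{F}_q$. We obtain two generators of degree
$n$, with $\cH'\simeq\cH^p$. The line bundle $f^*\cH$ is associated with a
faithful character of $\mathbb{F}_q^\times$. As $Y$ is connected and
projective, $f^*\cH$ has order exactly $n$. By \eqref{eqn-twist-on-E},
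$P^N\simeq P'^N$ only if $n\mid(p-1)N$. So $P\not\simeq P'$. For $p=2$ the
full exponent $n$ is needed, although both curves are connected and
projective.
\end{exmpl}

\begin{exmpl}[A noncommutative source over $\mathbb{C}$]
Let $\omega=\sqrt{-1}$ and
\[
B=\mathbb{C}\langle x,y\rangle/(x^2,\;y^2,\;yx-\omega xy),
\]
graded by $\mathbb{Z}/3$ with $\deg x=1$ and $\deg y=2$. Let $\sigma$ be
the automorphism $x\mapsto-x$, $y\mapsto\omega y$. The rules
\[
\partial x=1,\qquad\partial y=x,\qquad
\partial(ab)=\partial(a)b+\sigma(a)\partial(b)
\]
respect the three relations. They define an operator of degree $-1$ which
acts by $xy\mapsto y\mapsto x\mapsto1\mapsto0$. Evaluating on
$1,x,y,xy$ in turn shows that the sum $\sum_{i=0}^3B\partial^i$ is direct,
so it equals $\End_{\mathbb{C}}(B)$. Exchanging $x$ with $y$ and $\omega$
with $\omega^{-1}$ gives $\sigma'$ and $\partial'$ with the same
properties, except that $\partial'$ has degree $-2$.

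Let $\cM$ be a line bundle of order $3$ on a complex elliptic curve $Z$.
Put $\cD=B(\cM)$ and $\cE=\mathcal{E}nd_{\cO_Z}(\cD)$. The target of $F$ is
equivalent to $D(Z)$, and $HH^0$ of the source is the local ring
$\mathbb{C}[xy]$. The subspaces $B+B\partial$ and $B+B\partial'$ define
generators of degree $3$. Since $\sigma^4=\sigma'^4=1$, we have
$\cH^4\simeq\cD\otimes_{\cO}\cM^{-1}$ and
$\cH'^4\simeq\cD\otimes_{\cO}\cM^{-2}$. Hence
\[
P(\cE)\simeq\cE\otimes_{\cO}\cM^{-1}[2],\qquad
P'(\cE)\simeq\cE\otimes_{\cO}\cM^{-2}[2].
\]
As a vector bundle,
$\cE\simeq\cO^{\oplus6}\oplus\cM^{\oplus5}\oplus(\cM^2)^{\oplus5}$, so these
two objects are not isomorphic. Thus Theorem \ref{thm-split} needs a split
structure in characteristic zero as well.
\end{exmpl}

\end{document}
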